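\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\F_q}
\newcommand{\Fm}{\F_{q^m}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mW}{\mathcal{W}}
\DeclareMathOperator{\PG}{PG}

\title{Saturating systems and spaces of coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the bounds of Bonini, Borello and Byrne on
$s_{q^m/q}(k,\rho)$, the least $\Fq$-dimension of a rank-$\rho$-saturating system in
$\Fm^k$. We group linear combinations by the $\Fq$-span of their coefficients. The lower
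bound then follows from one double count, and the upper bound from one identity between
subspaces. The same identity reduces their subgeometry construction to a divisibility
argument, and determines $s_{q^m/q}(k,2)$ when $k\geq 4$ and $mk$ is even.
\end{abstract}

\tableofcontents

\section*{Introduction}

Many questions on linear codes become questions in finite geometry once the columns of a
matrix are read as points. In the Hamming metric, this turns codes of small covering radius
into saturating sets \cite{CHLL}. In the rank metric, point sets are replaced by
$q$-systems \cite{ABNR,Ran}, and Bonini, Borello and Byrne \cite{BBB} showed that covering
codes correspond to \emph{rank-saturating systems}. The covering problem then asks for the
least $\Fq$-dimension $s_{q^m/q}(k,\rho)$ of a rank-$\rho$-saturating system in $\Fm^k$.

The main theorem of \cite{BBB} states that, for $1\leq\rho\leq\min\{k,m\}$,
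\begin{equation}\label{eq:main}
\left\lceil\frac{mk-\delta}{\rho}\right\rceil-m+\rho\;\leq\; s_{q^m/q}(k,\rho)
\;\leq\; m(k-\rho)+\rho,
\end{equation}
where $\delta=1$ if $q=2$ and $\rho>1$, and $\delta=0$ otherwise. The lower bound is of
sphere-covering type and is closely related to earlier work of Gadouleau and Yan
\cite{GY}. It is attained when $\rho$ divides $k$ \cite{BBM}, but not when
$(m,k,\rho)=(4,3,2)$ \cite{BBM,Zul}. An extension to the sum-rank metric is given in
\cite{BBBsum}, and an approach to the covering radius through generator matrices in
\cite{MNV}.

\bigskip

The proof of \eqref{eq:main} in \cite{BBB} chooses $\rho$ vectors of the system and lets
their coefficients vary. For the lower bound, it quotes an estimate for Gaussian
coefficients and then needs numerical bounds on the infinite product
$\prod_{i\geq1}(1-q^{-i})$. For the upper bound, it quotes a normal form from \cite{ABNR}
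and decomposes a vector in coordinates. A sharper upper bound, obtained there from
subgeometries, takes a recursive elimination of several pages.

In this paper we fix the coefficients and let the vectors vary. If the coefficients are
confined to an $\Fq$-subspace $\Gamma$ of $\Fm$, then the combinations of vectors of a
system $\mU$ form an $\Fq$-subspace $\Gamma\mU$. Bounding the size of $\Gamma\mU$ gives the
lower bound, and computing it for a product system gives both upper bounds. None of the
tools listed above is needed, and no outside result is used in these proofs.

Fixing the span of the coefficients is a standard device in rank-metric decoding
\cite{GRS}. For saturating systems, the closest argument is that of Bartoli, Borello and
Marino \cite[Theorem 2.1]{BBM}, who choose the coefficients first in order to treat a system
built from Moore matrices. Theorem~\ref{thm:upper} below isolates that step. Our lower bound
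is still a sphere-covering count, as in \cite{BBB,GY}, and the elementary estimate
\eqref{eq:p} that finishes it is folklore.

\bigskip

Section~\ref{sec:back} fixes the notation, and Section~\ref{sec:sat} describes saturation in
terms of the spaces $\Gamma\mU$. The proof of \eqref{eq:main} is in
Section~\ref{sec:bounds}. Section~\ref{sec:const}, on which that proof does not depend,
treats constructions from subgeometries and from scattered subspaces. Results of \cite{BBB}
and \cite{BBM} are numbered as in their arXiv versions.

\section{Background}\label{sec:back}

Let $q$ be a prime power and let $m,k,\rho$ be positive integers with
$\rho\leq\min\{k,m\}$. Subspaces, dimensions, bases and linear independence are taken over
$\Fq$, unless another field is named.

\begin{definition}
A subspace $\mU\leq\Fm^k$ of dimension $n$ is an \emph{$[n,k]_{q^m/q}$ system} if it spans
$\Fm^k$ over $\Fm$.
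\end{definition}

For subspaces $\Gamma\leq\Fm$ and $\mU\leq\Fm^k$, we write $\Gamma\mU$ for the $\Fq$-span of
the products $\gamma u$ with $\gamma\in\Gamma$ and $u\in\mU$. By bilinearity,
\begin{equation}\label{eq:prod}
\Gamma\mU=\gamma_1\mU+\cdots+\gamma_r\mU
\qquad\text{whenever $\gamma_1,\ldots,\gamma_r$ span $\Gamma$.}
\end{equation}

\section{Rank-saturating systems}\label{sec:sat}

We state the definition of \cite{BBB} in terms of vectors.

\begin{definition}
An $[n,k]_{q^m/q}$ system $\mU$ is \emph{rank-$\rho$-saturating} if $\rho$ is the least
integer $r$ such that every $v\in\Fm^k$ can be written as
\[
v=\gamma_1u_1+\cdots+\gamma_ru_r,\qquad \gamma_i\in\Fm,\quad u_i\in\mU .
\]
\end{definition}

In projective language, the points of $\PG(k-1,q^m)$ defined by the nonzero vectors of $\mU$
form a $(\rho-1)$-saturating set.

\begin{lemma}\label{lem:char}
A system $\mU\leq\Fm^k$ is rank-$\rho$-saturating if and only if $\rho$ is the least integer
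$r$ such that the spaces $\Gamma\mU$, with $\Gamma\leq\Fm$ of dimension $r$, cover $\Fm^k$.
\end{lemma}

\begin{proof}
Let $r\leq\rho\leq m$. Any $r$ elements of $\Fm$ lie in an $r$-dimensional subspace
$\Gamma$, so every combination of $r$ vectors of $\mU$ lies in some such $\Gamma\mU$.
Conversely, by \eqref{eq:prod}, each element of such a $\Gamma\mU$ is a combination of $r$
vectors of $\mU$.
\end{proof}

\section{Bounds on the dimension of rank-saturating systems}\label{sec:bounds}

We begin with the lower bound.

\begin{theorem}\label{thm:lower}
Every rank-$\rho$-saturating $[n,k]_{q^m/q}$ system $\mU$ satisfies
\[
n\geq\left\lceil\frac{mk-\delta}{\rho}\right\rceil-m+\rho .
\]
\end{theorem}

\begin{proof}
Put $e:=mk-\rho(m+n-\rho)$. The claim is that $e\leq\delta$.

Count the pairs $(\gamma,v)$ in which $\gamma=(\gamma_1,\ldots,\gamma_\rho)$ is an
independent tuple of elements of $\Fm$ and $v\in\gamma_1\mU+\cdots+\gamma_\rho\mU$. There
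are fewer than $q^{m\rho}$ such tuples, and each is paired with at most $q^{n\rho}$ vectors.
On the other hand, each $v\in\Fm^k$ lies in some $\Gamma\mU$ with $\dim\Gamma=\rho$. By
\eqref{eq:prod}, it is paired with every ordered basis of this $\Gamma$. There are
$q^{\rho^2}p$ such bases, where
\begin{equation}\label{eq:p}
p:=\prod_{i=1}^{\rho}(1-q^{-i})\geq\Big(1-\frac1q\Big)\Big(1-\sum_{i=2}^{\rho}q^{-i}\Big)
\geq\Big(1-\frac1q\Big)^2 ,
\end{equation}
the last sum being at most $1/(q^2-q)\leq 1/q$. Hence
$q^{mk}q^{\rho^2}p<q^{m\rho}q^{n\rho}$, that is, $q^e<1/p$.

For $q\geq3$ this gives $q^e<9/4$, so $e\leq0$. For $q=2$ it gives $2^e<4$, so $e\leq1$. If
moreover $\rho=1$, then $p=1/2$, so $e\leq0$.
\end{proof}

We now turn to the upper bound.

\begin{theorem}\label{thm:upper}
Let $\mW\leq\Fm^{k-\rho}$ be a subspace such that $\Gamma\mW=\Fm^{k-\rho}$ for every
$\rho$-dimensional $\Gamma\leq\Fm$. Then $\mU:=\Fq^\rho\times\mW$ is a
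rank-$\rho$-saturating system. In particular, taking $\mW=\Fm^{k-\rho}$,
\[
s_{q^m/q}(k,\rho)\leq m(k-\rho)+\rho .
\]
\end{theorem}

\begin{proof}
For every subspace $\Gamma\leq\Fm$ we have
\[
\Gamma\mU=\underbrace{\Gamma\times\cdots\times\Gamma}_{\rho}\times\,\Gamma\mW .
\]
The first $\rho$ coordinates of any $v\in\Fm^k$ lie in some $\Gamma$ of dimension $\rho$,
and then $v\in\Gamma\mU$. In particular, $\mU$ is a system. Since $\rho\leq m$, these
coordinates can be chosen independent, in which case $v\in\Gamma\mU$ forces
$\dim\Gamma\geq\rho$. Now apply Lemma~\ref{lem:char}.
\end{proof}

This completes the proof of \eqref{eq:main}.

\begin{remark}
Theorems 3.3 and 3.4 of \cite{BBB} each contain one further assertion. Neither is needed for
\eqref{eq:main}, and both are immediate.
\begin{itemize}
\item[(a)] A rank-$\rho$-saturating system has at least $q^{m(k-\rho)}$ subspaces of
dimension $\rho$. Indeed, as $n\geq k\geq\rho$, any $\rho$ of its vectors lie in such a
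subspace. So the $\Fm$-spans of these subspaces cover $\Fm^k$, and each has at most
$q^{m\rho}$ elements.
\item[(b)] Any $[m(k-\rho)+\rho,k]_{q^m/q}$ system having as a basis the columns of a block
diagonal matrix $\operatorname{diag}(I_\rho,G')$ is rank-$\rho$-saturating. Indeed, the
$m(k-\rho)$ columns of $G'$ are independent, so the system equals
$\Fq^\rho\times\Fm^{k-\rho}$.
\end{itemize}
\end{remark}

\section{Constructions}\label{sec:const}

Smaller choices of $\mW$ in Theorem~\ref{thm:upper} give better upper bounds. We present two.

\subsection{A construction from subgeometries}

The following is \cite[Theorem 4.14]{BBB}. The case $r=t=2$ is
\cite[Proposition 4.13]{BBB}.

\begin{corollary}\label{cor:sub}
Let $r,t\geq2$ and $h\geq0$, and put $m=rt$ and $\rho=(r-1)t+1$. Then
$\Fq^\rho\times\F_{q^t}^h$ is a rank-$\rho$-saturating system in $\Fm^{\rho+h}$. In
particular,
\[
s_{q^{rt}/q}(\rho+h,\rho)\leq th+\rho .
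\]
\end{corollary}

\begin{proof}
Let $\dim\Gamma=\rho$. Then $\Gamma\F_{q^t}$ is an $\F_{q^t}$-subspace of $\Fm$ containing
$\Gamma$. Its $\Fq$-dimension is a multiple of $t$ larger than $(r-1)t$, so
$\Gamma\F_{q^t}=\Fm$. Apply Theorem~\ref{thm:upper} with $\mW=\F_{q^t}^h$.
\end{proof}

\subsection{A construction from scattered subspaces}

A subspace $\mW\leq\Fm^\ell$ is \emph{scattered} if $\mW\cap\lambda\mW=\{0\}$ for all
$\lambda\in\Fm\setminus\Fq$. Here, and only here, we use a result from the literature: for
every $q$ and all $m,\ell\geq2$ with $m\ell$ even, $\Fm^\ell$ contains a scattered subspace
of dimension $m\ell/2$. This is the combined outcome of \cite{BL,BBL,BGMP,CMPZ}.

\begin{corollary}\label{cor:two}
If $m\geq2$, $k\geq4$ and $mk$ is even, then
\[
s_{q^m/q}(k,2)=\frac{m(k-2)}{2}+2 .
\]
\end{corollary}

\begin{proof}
Let $\mW\leq\Fm^{k-2}$ be scattered of dimension $m(k-2)/2$, and let $\Gamma\leq\Fm$ have
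basis $\gamma_1,\gamma_2$. Since $\gamma_2/\gamma_1\notin\Fq$, the sum
$\Gamma\mW=\gamma_1\mW+\gamma_2\mW$ is direct. It therefore has dimension $m(k-2)$ and equals
$\Fm^{k-2}$. Theorem~\ref{thm:upper} gives the upper bound. As $mk$ is even,
Theorem~\ref{thm:lower} gives the matching lower bound for either value of $\delta$.
\end{proof}

\begin{remark}
This value was found in \cite[Section 2]{BBM} for even $k$ and for $m=2$. In the remaining
cases, that paper uses scattered subspaces differently and obtains the upper bound
$m(k-1)/2+1$, which is larger by $m/2-1$. To our knowledge, the exact value is new in these
cases. The corollary does not extend to $k=3$, since $s_{q^4/q}(3,2)=5$ by \cite{Zul}.
\end{remark}

\section{Conclusion}

Lemma~\ref{lem:char} and Theorems~\ref{thm:lower} and~\ref{thm:upper} prove
\eqref{eq:main} for all $q,m,k$ and $\rho$. The upper bounds obtained in this paper all come
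from the system $\Fq^\rho\times\mW$, with the following choices of $\mW$.
\[
\begin{array}{l|l|l}
\mW & \text{upper bound on } s_{q^m/q}(k,\rho) & \text{conditions}\\ \hline
\Fm^{k-\rho} & m(k-\rho)+\rho & \text{none}\\
\F_{q^t}^{k-\rho} & t(k-\rho)+\rho & m=rt,\ \rho=(r-1)t+1,\ r,t\geq2\\
\text{scattered} & m(k-2)/2+2\ \text{ (exact)} & \rho=2,\ k\geq4,\ mk\text{ even}
\end{array}
\]
We do not know whether the correction $\delta$ in \eqref{eq:main} is ever necessary.

\end{document}
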